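\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[2]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fd}{\mathfrak d}
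\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}
\numberwithin{equation}{section}
\title{Weak limits of multiple Wiener integrals:\\
the optimal rate of finite-dimensional realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many Gaussian variables are needed to approximate a weak
limit of multiple Wiener integrals. Every limit of order $q\ge2$ and variance
at most one lies within $Cq^2/n$, in the second Zolotarev distance, of a
multiple integral of order $q$ over $\R^n$. The standard Gaussian law lies at
distance at least $c\min\{1,q^2/n\}$ from every such integral. The constants
are absolute. This gives the optimal rate in Assaad's closure theorem, for all
orders and all dimensions. The rate $1/n$ also holds for vectors and for the
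values of all closed contraction diagrams. For pairs we obtain the optimal rate
in quadratic Wasserstein distance. At even orders, the rate $1/n$ cannot be
improved by giving arbitrary weights to the $n$ variables.
\end{abstract}

\section{Introduction}

Let $\cW_q(n)$ be the Wiener chaos of order $q$ generated by $n$ independent
standard Gaussian variables. Assaad~\cite[Theorem~2.4]{Assaad} proved that the
weak limits of multiple integrals of order $q$ are the laws of the
$L^2$ series
\begin{equation}
 F=\sum_{\sum_is_i\alpha_i=q}a_\alpha\prod_iH_{\alpha_i}(G_i),
 \label{intro:series}
\end{equation}
where the independent standard Gaussians $G_i$ carry integer weights
$s_i\ge1$ and the $H_j$ are the Hermite polynomials. The same theorem shows
that each of these laws is a limit of laws from $\cW_q(n)$ as $n\to\infty$.
It gives no rate. We find the order of the best rate, as a function of both
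$q$ and $n$.

\subsection{Main results}

For centered square-integrable vectors in $\R^d$, the second Zolotarev
distance is
\[
 \zeta_2(F,F')=\sup\bigl\{|\E\phi(F)-\E\phi(F')|:
 \phi\in C^2(\R^d),\ \sup\|\nabla^2\phi\|_{\mathrm{op}}\le1\bigr\}.
\]
It dominates the smooth distance $d_2$ used in \cite{Assaad}. Put
\begin{equation}
 \Delta_q(n)=\sup_F\ \inf_{F'\in\cW_q(n)}\zeta_2(F,F'),
 \label{intro:delta}
\end{equation}
where $F$ runs over all series \eqref{intro:series} with $\E F^2\le1$.
Theorem~\ref{thm:main} states that, with absolute constants,
\begin{equation}
 c\min\Bigl\{1,\frac{q^2}n\Bigr\}\le\Delta_q(n)
 \le C\min\Bigl\{1,\frac{q^2}n\Bigr\},
 \qquad q\ge2,\quad n\ge1.
 \label{intro:rate}
\end{equation}
Thus the number of variables needed for a small error $\eps$ has order
$q^2/\eps$. No decay of the coefficients is assumed. In particular, the upper
bound applies to every multiple integral over any Hilbert space.

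Theorem~\ref{thm:upper} gives the upper bound for vectors with $d$ components
of orders at most $Q$. The error is at most $CQ^2/n$ for $d\le2$, and at most
$C_d^Q/n$ for every $d$. The same kernels reproduce each closed contraction
diagram up to $O(1/n)$. The construction keeps the $n/2$ most influential
directions and compresses the others by a Gaussian matrix, with Wick ordering.
The compression creates one fluctuation of order $n^{-1/2}$. After Wick
ordering its coefficient involves only the influences of the compressed
directions, and this supplies a second factor $n^{-1/2}$.

The lower bound holds for the Gaussian target (Theorem~\ref{thm:lower}). For
$F\in\cW_q(n)$ and $\Gamma=|\nabla F|^2/q$, it follows from the two inequalities
\[
 \frac12\min\Bigl\{1,\frac{q-1}{\sqrt n}\Bigr\}\le\E|\Gamma-1|
 \le C\sqrt{\zeta_2(F,G)},
\]
where $G$ is standard Gaussian and $\zeta_2(F,G)\le1$.

\subsection{Applications}

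For pairs of orders at most $Q$, with $Q\ge4$, the worst error in quadratic
Wasserstein distance has order $\min\{1,Q/\sqrt n\}$
(Corollary~\ref{app:wasserstein}).

One may also approximate by series \eqref{intro:series} in $n$ coordinates of
arbitrary weights. The Gaussian target then needs only one coordinate.
Theorem~\ref{app:weights} shows that, for each even $q$, the worst error still
has order $1/n$.

\subsection{Related work}

Closedness in law of the Gaussian polynomials of bounded degree is due to
Herry, Malicet and Poly~\cite{HMP}. The description \eqref{intro:series} was
also obtained by Jones~\cite{Jones}, who deduces by compactness an
approximation with a bounded number of nearly Gaussian inner polynomials. The
earlier decomposition of De and Servedio~\cite{DS} has bounds of Ackermann type.
The rate $J^{-1/2}$ in \cite[Section~4]{Assaad} concerns the Gaussian
replacement of a residual. As noted there, $J$ does not bound the number of
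Gaussian coordinates.

The substitution $Y\mapsto M\theta$, with $M$ a Gaussian matrix and $\theta$
uniform on a sphere, comes from Ghazi, Kamath and Raghavendra~\cite{GKR}, who
used it to preserve correlations of polynomials. On its own it has
fluctuations of order $n^{-1/2}$, even for a linear function. Our use of
hypercontractivity on small sets follows the idea of Klartag and
Regev~\cite{KR}. The Fourier estimate for $d=2$ is of the kind used by Bobkov
and Ledoux~\cite{BL} for optimal matching.

Galatan~\cite{Galatan} recently proved $\E|F|\le\sqrt{2/\pi}\,\|F\|_2$ on every
chaos, by adding an imaginary Gaussian to $F$ and deforming the inputs through
complex Gaussian laws. We borrow this device in Section~\ref{low:section}
and derive in full what we need from it. Theorem~\ref{app:weights} uses the
cumulant estimates of Bierm\'e, Bonami, Nourdin and Peccati~\cite{BBNP} and the
spectral treatment of the fourth moment in \cite{Ledoux,ACP}.

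Section~\ref{pre:section} contains the notation and the statements. The upper
bounds are proved in Section~\ref{up:section} and the lower bound in
Section~\ref{low:section}. Section~\ref{app:section} treats the applications,
and Section~\ref{questions:section} records what remains open.

\section{Preliminaries and approximation theorems}
\label{pre:section}

The letters $c,C$ denote positive absolute constants that may change from line
to line; subscripts indicate dependence on parameters. Matrices and tensors
carry the Hilbert--Schmidt norm $\|\cdot\|$, and $\|\cdot\|_p$ is the $L^p$
norm. Colons denote Wick products. If $X$ is a standard Gaussian vector in a
Euclidean space $H$, the multiple integral with \emph{kernel}
$x\in H^{\odot q}$ is
\[
 I_q(x/\sqrt{q!})=\langle x,\wick{X^{\otimes q}}\rangle/\sqrt{q!}.
\]
Its variance is $\|x\|^2$. We write $J_l$ for the projection onto the chaos of
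order $l$. For $p\ge2$ and $p'=p/(p-1)$, hypercontractivity
\cite[Chapter~V]{Janson} gives
\begin{equation}
 \|J_lg\|_2\le(p-1)^{l/2}\|g\|_{p'},\qquad
 \|g\|_4\le3^{Q/2}\|g\|_2\quad\text{if }\deg g\le Q.
 \label{pre:hyper}
\end{equation}
Both bounds hold for Hilbert-valued $g$, by positivity of the
Ornstein--Uhlenbeck semigroup. For centered vectors in $\R^d$, Bo\l botowski
and Bouchitt\'e~\cite{BB} proved
\begin{equation}
 \tfrac14W_2(F,F')^2\le\zeta_2(F,F')
 \le\tfrac12(\|F\|_2+\|F'\|_2)\,W_2(F,F').
 \label{pre:BB}
\end{equation}

\subsection{Weighted expansions and contraction diagrams}

Let $E=\bigoplus_{s\ge1}E_s$ be a separable graded Hilbert space. An orthonormal
basis adapted to the grading gives independent standard Gaussians $G_i$ with
weights $s_i$. As in \cite{Assaad}, $\cP_q(E)$ denotes the space of $L^2$
series \eqref{intro:series}.

A \emph{diagram} $\fd$ places tensors $z_v$ at finitely many vertices and
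contracts disjoint pairs of slots, called edges. The two slots of an edge belong
to different vertices. The diagram is \emph{closed} if every slot is contracted.
Repeated use of the Cauchy--Schwarz inequality bounds the value of any diagram:
\begin{equation}
 \|\cC_\fd((z_v)_v)\|\le\prod_v\|z_v\|.
 \label{pre:diagram}
\end{equation}
For a list of kernels $x=(x_1,\ldots,x_d)$, each vertex carries a label
$a\le d$ and receives $x_a$; the value is written $\cC_\fd(x)$.

We use the following qualitative result
\cite[Theorem~5.3 and Proposition~5.5]{Assaad}.

\begin{proposition}[Qualitative realization]
\label{pre:qualitative}
Let $F=(F_1,\ldots,F_d)$ with $F_a\in\cP_{q_a}(E)$. There are kernels
$x_a^{(i)}$ of order $q_a$ over finite-dimensional spaces, with
$\|x_a^{(i)}\|\le\|F_a\|_2$, whose integrals converge jointly to $F$ in law and
with all moments. For every closed diagram, $\cC_\fd(x^{(i)})$ converges to the
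value $\cC_\fd(F)$ given by the pairing rule of \cite[Theorem~2.10]{Assaad}.
\end{proposition}

\subsection{Rates of realization}

\begin{theorem}[Optimal rate at every order and dimension]
\label{thm:main}
The bounds \eqref{intro:rate} hold for all $q\ge2$ and $n\ge1$.
\end{theorem}

\begin{theorem}[Simultaneous realization in dimension $n$]
\label{thm:upper}
Let $F=(F_1,\ldots,F_d)$, where $F_a\in\cP_{q_a}(E)$, $1\le q_a\le Q$ and
$\E|F|^2\le1$. For every $n\ge1$ there are kernels $y_a\in(\R^n)^{\odot q_a}$
whose integrals $F'_a\in\cW_{q_a}(n)$ satisfy
\begin{equation}
 \zeta_2(F,F')\le\frac{K_{d,Q}}n,\qquad
 K_{d,Q}=\begin{cases}CQ^2,&d\le2,\\ C_d^{\,Q},&d\ge3.\end{cases}
 \label{thm:upper-law}
\end{equation}
The same kernels satisfy $|\cC_\fd(y)-\cC_\fd(F)|\le C_{\fd,d,Q}/n$ for every
closed diagram $\fd$.
\end{theorem}

Finite sums of chaoses are covered by listing their nonconstant homogeneous
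parts as separate components.

\begin{theorem}[Distance to the Gaussian law]
\label{thm:lower}
Let $q\ge2$ and let $G$ be standard Gaussian. Every $F\in\cW_q(n)$ satisfies
$\zeta_2(F,G)\ge c\min\{1,q^2/n\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:upper}
and~\ref{thm:lower}]
The upper bound follows from \eqref{thm:upper-law} and $\zeta_2(F,0)\le1/2$.
For the lower bound, a single coordinate of weight $q$ belongs to $\cP_q(E)$.
\end{proof}

\section{Realization by random compression}
\label{up:section}

Until the last proof of this section, $F_a$ has kernel $x_a\in H^{\odot q_a}$,
where $H$ is finite-dimensional and $\sum_a\|x_a\|^2\le1$. No constant will
depend on $\dim H$. We assume $n\ge16Q^2$ and put
\[
 k=\lfloor n/2\rfloor,\qquad m=n-k,\qquad \eps=Q/\sqrt m.
\]
Then $m\ge8$ and $\eps^2\le1/8$. Adding unused directions, we may assume
$\dim H>k$.

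\subsection{The compressed kernels}

Contracting all slots but one of $x_a$ with a second copy of $x_a$ gives a
positive operator $\rho_a$ on $H$ of trace $\|x_a\|^2$. Write
$H=\R^k\oplus\R^N$, where $\R^k$ is spanned by eigenvectors for the $k$ largest
eigenvalues of $\sum_a\rho_a$. The other eigenvalues are at most $1/k$. Hence
every $N\times N$ matrix $A$, extended by zero to $H$ and acting on one slot,
satisfies
\begin{equation}
 \|(A\otimes\Id)x_a\|^2=\Tr(A\rho_aA^{\mathsf T})\le\|A\|^2/k.
 \label{up:influence}
\end{equation}

Let $M$ be an $N\times m$ matrix with independent standard Gaussian entries.
Apply $\Id_k\oplus\,m^{-1/2}M^{\mathsf T}$ to every slot of $x_a$, and replace
each monomial in the entries of $M$ by its Wick product. This defines the
\emph{compressed kernel} $y_a^M\in(\R^n)^{\odot q_a}$.

For $b\in(\R^N)^{\otimes j}$ and $t\in(\R^m)^{\otimes j}$, put
\[
 [b,t]=\sum b_{i_1\ldots i_j}t_{l_1\ldots l_j}\,
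 \wick{M_{i_1l_1}\cdots M_{i_jl_j}}.
\]
This variable belongs to the chaos of order $j$ of $M$, and
\begin{equation}
 \E|[b,t]|^2\le j!\,\|b\|^2\|t\|^2.
 \label{up:bracket}
\end{equation}
If $b$ is symmetric, then $[b,t]=[b,\Sym t]$.

Let $X,Y,Z$ be standard Gaussian vectors in $\R^k,\R^N,\R^m$, independent of
each other and of $M$. Expand
\[
 F=f(X,Y)=\sum_{j=0}^Q\langle b_j(X),\wick{Y^{\otimes j}}\rangle,
 \qquad \sum_jj!\,\E\|b_j(X)\|^2\le1,
\]
where $f$ is a polynomial and $b_j(X)$ is a symmetric tensor with entries in
$\R^d$. For fixed $M$, the vector of integrals with kernels $y_a^M$ is
\begin{equation}
 F^M=\sum_{j=0}^Q[b_j(X),t_j],\qquad t_j=m^{-j/2}\wick{Z^{\otimes j}}.
 \label{up:compressed}
\end{equation}
We write $\E'$ for expectation in $(X,Z)$ with $M$ fixed, and $\zeta_2(F,F^M)$
refers to the law of $F^M$ for fixed $M$. Derivatives of $f$ are always taken
in its second argument.

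\subsection{A first-order expansion}

Put $\theta=Z/|Z|$, $P=\Id_m-\theta\theta^{\mathsf T}$, and
\[
 \Xi_\theta=\frac{MPM^{\mathsf T}}{m-1}-\Id_N,\qquad
 \Xi=\E'\Xi_\theta=\frac{MM^{\mathsf T}}m-\Id_N.
\]
Given $\theta$, the vector $M\theta$ is standard Gaussian and independent of
$MP$. Wick products of independent families factorize, so
\begin{equation}
 [b,\theta^{\otimes l}]=\langle b,\wick{(M\theta)^{\otimes l}}\rangle,\qquad
 [b,\theta^{\otimes l}\otimes P]
 =(m-1)\langle b,\wick{(M\theta)^{\otimes l}}\otimes\Xi_\theta\rangle
 \label{up:factor}
\end{equation}
for tensors $b$ of orders $l$ and $l+2$, respectively. By \eqref{up:bracket},
for a fixed matrix $B$ and fixed $\theta$,
\begin{equation}
 \E\langle B,\Xi_\theta\rangle^2\le\frac{2\|B\|^2}{m-1},\qquad
 \E\langle B,\Xi\rangle^2\le\frac{2\|B\|^2}m.
 \label{up:wishart}
\end{equation}

\begin{lemma}[Expansion of the compressed vector]
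\label{up:expansion}
Write $F^M=U+R$ with $U=f(X,M\theta)$. Then $\|R\|_2\le C\eps$, and
$\E[R\mid X,\theta,M]=R_1+R_2$, where
\[
 R_1=-\tfrac12\bigl(\langle\nabla^2f_a(X,M\theta),\Xi_\theta\rangle\bigr)_{a\le d},
 \qquad \|R_2\|_2\le C\eps^2.
\]
\end{lemma}

\begin{proof}
Let $\varrho=|Z|/\sqrt m$ and $\eta_i=m^{-i/2}H_i(|Z|)$. We have
$\E\varrho^{i+2}=(1+i/m)\E\varrho^i$. Also $1-1/m\le\E\varrho\le1$, because
$2\varrho\ge3\varrho^2-\varrho^4$. Hence $\E\varrho^i=1+O(\eps^2)$ for
$i\le2Q$, and $\|\varrho^i-1\|_2=O(\eps)$ for $i\le Q$. In $\eta_i$, the
coefficient of $\varrho^i$ is one, and that of $\varrho^{i-2l}$ has modulus at
most $\eps^{2l}$. Therefore
\begin{equation}
 \|\eta_i-1\|_2\le C\eps,\qquad|\E\eta_i-1|\le C\eps^2,\qquad0\le i\le Q.
 \label{up:radial}
\end{equation}

The generating function of the tensors $\wick{Z^{\otimes j}}$ factorizes as
\[
 e^{\langle Z,v\rangle-|v|^2/2}
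 =e^{|Z|\langle\theta,v\rangle-\langle\theta,v\rangle^2/2}\,
  e^{-\langle Pv,v\rangle/2}.
\]
Taking the terms of degree $j$ in $v$ gives
\[
 t_j=\sum_{0\le l\le j/2}\eta_{j-2l}\,u_{j,l},\qquad
 u_{j,l}=\frac{(-1)^lj!}{(2m)^ll!\,(j-2l)!}
 \Sym\bigl(\theta^{\otimes(j-2l)}\otimes P^{\otimes l}\bigr).
\]
Since $P\theta=0$, different placements of the factors $\theta$ give orthogonal
tensors. The symmetrized tensor thus has squared norm at most
$\binom j{2l}^{-1}m^l$, and
\[
 \|u_{j,l}\|^2\le\frac{j!}{(j-2l)!}\,\frac{(2l)!}{4^l(l!)^2}\,m^{-l}
 \le\eps^{2l}.
\]
The radius $|Z|$ is independent of $\theta$. By \eqref{up:radial}, with
$u_{j,1}=0$ for $j<2$,
\[
 \|t_j-\theta^{\otimes j}\|_2\le C\eps,\qquad
 \Bigl\|\E[t_j\mid\theta]-\theta^{\otimes j}-\frac m{m-1}u_{j,1}\Bigr\|
 \le C\eps^2.
\]
By \eqref{up:factor}, $U=\sum_j[b_j(X),\theta^{\otimes j}]$ and
$R_1=\frac m{m-1}\sum_j[b_j(X),u_{j,1}]$. Given $(X,Z)$, terms with different
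$j$ lie in different chaoses of $M$. Both estimates now follow from
\eqref{up:bracket}.
\end{proof}

Let $g,h$ be real Borel functions on $\R^k\times\R^N$, and let $B$ be a Borel
function with values in $N\times N$ matrices, all of polynomial growth. Their
means and norms refer to the law of $(X,Y)$. Define the following functions of
$M$, which are linear in $g$, $B$ and $h$:
\begin{align*}
 \sS(g)&=\E'g(X,M\theta)-\E g
   -\tfrac12\bigl\langle\E[g\,(YY^{\mathsf T}-\Id_N)],\Xi\bigr\rangle,\\
 \sT(B)&=\E'\bigl\langle B(X,M\theta)-\E B,\Xi_\theta\bigr\rangle,\\
 \sV_a(h)&=\bigl\langle\E[h\,(Y\otimes\nabla f_a-\nabla^2f_a)],\Xi\bigr\rangle.
\end{align*}
As $F$ and $F^M$ are centered, we may restrict the test functions in $\zeta_2$
to those with $\phi(0)=0$ and $\nabla\phi(0)=0$. All suprema over $\phi$ below
refer to this class. We write $\phi_a=\partial_a\phi$.

\begin{lemma}[Reduction to three linear functionals]
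\label{up:reduction}
We have
\[
 \E\,\zeta_2(F,F^M)\le C\eps^2+\E\sup_\phi\Bigl|\sS(\phi(f))
 -\frac12\sum_a\sT(\phi_a(f)\nabla^2f_a)+\frac12\sum_a\sV_a(\phi_a(f))\Bigr|.
\]
\end{lemma}

\begin{proof}
Use Taylor's formula at $U$, the bound $|\nabla\phi(U)|\le|U|$, and the fact
that $U$ does not depend on $|Z|$. This gives
\[
 \bigl|\E'\phi(F^M)-\E'[\phi(U)+\langle\nabla\phi(U),R_1\rangle]\bigr|
 \le\tfrac12\E'|R|^2+\E'[|U||R_2|].
\]
The right side does not involve $\phi$. Its mean is at most $C\eps^2$, by
Lemma~\ref{up:expansion} and $\|U\|_2\le1$. Gaussian integration by parts gives
\[
 \E[\phi(f)(YY^{\mathsf T}-\Id_N)]=\sum_a\E[\phi_a(f)\,Y\otimes\nabla f_a].
\]
With this identity and $\E'\Xi_\theta=\Xi$, the expression inside the supremum
equals $\E'[\phi(U)+\langle\nabla\phi(U),R_1\rangle]-\E\phi(F)$.
\end{proof}

\subsection{Estimates for a fixed function}

For an integer $\ell\ge2$, put $\|g\|_{(\ell)}=\|g\|_1+e^{-\ell}\|g\|_2$.

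\begin{lemma}[Sampling estimates]
\label{up:sampling}
For every integer $\ell\ge2$,
\[
 \E|\sS(g)|\le\frac{C\ell^2}n\|g\|_{(\ell)},\qquad
 \E|\sT(B)|\le\frac{C\ell}n\|B\|_{(\ell)},\qquad
 \|\sV_a(h)\|_2\le\frac{CQ}n\|J_{q_a}h\|_2.
\]
\end{lemma}

\begin{proof}
\emph{Chaos expansions.} Averaging $g$ and $B$ over $X$ leaves $\sS(g)$ and
$\sT(B)$ unchanged and does not increase the norms. We may therefore assume
that they depend only on $Y$. Let $\theta'$ be an independent copy of $\theta$.
The odd moments of $\langle\theta,\theta'\rangle$ vanish, and
\[
 \pi_i:=\E\langle\theta,\theta'\rangle^{2i}
 =\frac{1\cdot3\cdots(2i-1)}{m(m+2)\cdots(m+2i-2)}\le(i/m)^i.
\]
By Jensen's inequality and \eqref{up:wishart}, $\sS$ and $\sT$ are bounded
between the $L^2$ spaces, so they can be computed chaos by chaos. If
$J_lg=\langle g_l,\wick{Y^{\otimes l}}\rangle$, then \eqref{up:factor} gives
$\E'(J_lg)(M\theta)=[g_l,\E\theta^{\otimes l}]$. The terms $l=0$ and $l=2$ are
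the ones subtracted in $\sS(g)$. Likewise, if $J_lB$ has coefficient tensor
$B_l$, its contribution to $\sT(B)$ for $l\ge1$ is
$[B_l,\E(\theta^{\otimes l}\otimes P)]/(m-1)$. With $P'$ the projection
associated with $\theta'$,
\[
 \|\E\theta^{\otimes l}\|^2=\E\langle\theta,\theta'\rangle^l,\qquad
 \|\E(\theta^{\otimes l}\otimes P)\|^2
 =\E[\langle\theta,\theta'\rangle^l\Tr(PP')].
\]
Both vanish for odd $l$, and $\Tr(PP')\le m-1$. Orthogonality and
\eqref{up:bracket} yield
\begin{equation}
 \E\sS(g)^2\le\sum_{i\ge2}\pi_i\|J_{2i}g\|_2^2,\qquad
 \E\sT(B)^2\le\sum_{i\ge1}\beta_i\|J_{2i}B\|_2^2,
 \label{up:series}
\end{equation}
where $\beta_i=(2i+2)(2i+1)\pi_i/(m-1)$. The sequence $\pi_i$ decreases. So does
$\beta_i$, since $m\ge8$ and
\[
 \frac{\beta_{i+1}}{\beta_i}=\frac{(2i+4)(2i+3)}{(2i+2)(m+2i)}.
\]

\emph{The bounds for $\sS$ and $\sT$.} For $1\le i\le\ell$, use
\eqref{pre:hyper} with $p=2\ell/i$, together with
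$\|g\|_{p'}\le\|g\|_1^{1-2/p}\|g\|_2^{2/p}\le e^i\|g\|_{(\ell)}$. This gives
\begin{equation}
 \|J_{2i}g\|_2\le(2e\ell/i)^i\|g\|_{(\ell)},
 \label{up:level}
\end{equation}
and the same bound holds for $B$. The terms $i>\ell$ of the first series in
\eqref{up:series} sum to at most $\pi_\ell e^{2\ell}\|g\|_{(\ell)}^2$. This is
at most the bound that \eqref{up:level} gives for the term $i=\ell$. The second
series is treated in the same way. If $\ell^2\le m$, we obtain
\begin{align*}
 \E\sS(g)^2&\le2\|g\|_{(\ell)}^2\sum_{i\ge2}
   \Bigl(\frac{4e^2\ell^2}{im}\Bigr)^i\le\frac{C\ell^4}{m^2}\|g\|_{(\ell)}^2,\\
 \E\sT(B)^2&\le\frac Cm\|B\|_{(\ell)}^2\sum_{i\ge1}i^2
   \Bigl(\frac{4e^2\ell^2}{im}\Bigr)^i\le\frac{C\ell^2}{m^2}\|B\|_{(\ell)}^2.
\end{align*}
If $\ell^2>m$, the assertions follow from the direct bounds
\[
 \E|\sS(g)|\le2\|g\|_1+\frac{\|J_2g\|_2}{\sqrt m}
 \le\Bigl(2+\frac{2e\ell}{\sqrt m}\Bigr)\|g\|_{(\ell)},\qquad
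 \E|\sT(B)|\le\frac C{\sqrt m}\|B\|_1.
\]
The last one uses \eqref{up:wishart} and the independence of $M\theta$ and
$\Xi_\theta$ given $\theta$.

\emph{The bound for $\sV_a$.} For an $N\times N$ matrix $A$,
\[
 \langle A,Y\otimes\nabla f_a-\nabla^2f_a\rangle
 =\sum_{i,j}A_{ij}(Y_i-\partial_i)\partial_jf_a.
\]
The operator $Y_i-\partial_i$ is Wick multiplication by $Y_i$. Hence this
variable lies in the chaos of order $q_a$ and has kernel
$q_a\Sym((A\otimes\Id)x_a)$. By \eqref{up:influence}, its $L^2$ norm is at most
$Qk^{-1/2}\|A\|$. Taking the supremum over $\|A\|=1$ gives
\[
 \|\E[h\,(Y\otimes\nabla f_a-\nabla^2f_a)]\|\le Qk^{-1/2}\|J_{q_a}h\|_2.
\]
Now apply \eqref{up:wishart} and $km\ge cn^2$.
\end{proof}

\subsection{Uniformity in the test function}

\begin{proposition}[Mean error of the compression]
\label{up:law}
We have $\E\,\zeta_2(F,F^M)\le K_{d,Q}/n$, with $K_{d,Q}$ of the form
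\eqref{thm:upper-law}.
\end{proposition}

\begin{proof}
\emph{Discretization.} Put $\xi_0=0$. For $j\ge1$, let $\xi_j=0$ where
$|f|>2^j3^Q$. Elsewhere, obtain $\xi_j$ by rounding each coordinate of $f$
toward zero to a multiple of $2^{-j}d^{-1/2}$. Then $|\xi_j|\le|f|$ and
$\xi_j\to f$ everywhere. Since $\|f\|_4^2\le3^Q$, we have
$\|f-\xi_j\|_2\le2^{1-j}$. Put
\[
 \delta_j=|\xi_j-\xi_{j-1}|,\qquad w_j=\delta_j(|\xi_j|+|\xi_{j-1}|).
\]
Then $\|\delta_j\|_2\le6\cdot2^{-j}$ and $\delta_j\le2|f|$. From
\eqref{pre:hyper} and $\|\nabla^2f_a\|_2\le Q$ we get
\begin{equation}
 \begin{aligned}
 \|w_j\|_1&\le C2^{-j},&\qquad\|w_j\|_2&\le C3^Q,\\
 \|\delta_j\nabla^2f_a\|_1&\le CQ2^{-j},&
 \|\delta_j\nabla^2f_a\|_2&\le CQ3^Q.
 \end{aligned}
 \label{up:envelopes}
\end{equation}

The values of $(\xi_{j-1},\xi_j)$ define a partition $\cA_j$ with at most
$e^{C_d(Q+j)}$ cells. On each cell, $\phi(\xi_j)-\phi(\xi_{j-1})$ equals $w_j$
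times a constant in $[-1,1]$, and $\phi_a(\xi_j)-\phi_a(\xi_{j-1})$ equals
$\delta_j$ times such a constant. Only these constants depend on $\phi$. We
write $\phi(f)$ and $\phi_a(f)$ as the sums of these increments. For each fixed
$M$, dominated convergence allows us to apply $\sS$, $\sT$ and $\sV_a$ term by
term.

\emph{The functionals $\sS$ and $\sT$.} Choose integers
$2\le\ell_j\le C_d(Q+j)$ such that $e^{-\ell_j}|\cA_j|^{1/2}3^Q\le2^{-j}$. For
any $w$, the Cauchy--Schwarz inequality gives
\[
 \sum_{A\in\cA_j}\|w\1_A\|_{(\ell_j)}\le\|w\|_1+2^{-j}3^{-Q}\|w\|_2.
\]
By Lemma~\ref{up:sampling} and \eqref{up:envelopes},
\begin{align*}
 \E\sup_\phi|\sS(\phi(f))|
 &\le\sum_j\sum_{A\in\cA_j}\E|\sS(w_j\1_A)|
 \le\frac Cn\sum_j\ell_j^22^{-j}\le\frac{C_dQ^2}n,\\
 \E\sup_\phi|\sT(\phi_a(f)\nabla^2f_a)|
 &\le\sum_j\sum_{A\in\cA_j}\E|\sT(\delta_j\1_A\nabla^2f_a)|
 \le\frac{CQ}n\sum_j\ell_j2^{-j}\le\frac{C_dQ^2}n.
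\end{align*}

\emph{The functional $\sV_a$.} Choose $p\ge2$, depending only on $d$, with
$|\cA_j|^{1/p}\le2^{(Q+j)/2}$. By \eqref{pre:hyper} and H\"older's inequality,
\[
 \sum_{A\in\cA_j}\|J_{q_a}(\delta_j\1_A)\|_2
 \le p^{Q/2}\sum_{A\in\cA_j}\|\delta_j\1_A\|_{p'}
 \le p^{Q/2}|\cA_j|^{1/p}\|\delta_j\|_{p'}\le C_d^{\,Q}2^{-j/2}.
\]
Thus the $j$th increment contributes at most $C_d^Q2^{-j/2}/n$ to
$\E\sup_\phi|\sV_a(\phi_a(f))|$. Summing over $j$ and using
Lemma~\ref{up:reduction} proves the proposition for $d\ge3$.

\emph{The functional $\sV_a$ for $d\le2$.} Adding a zero component, we may take
$d=2$. Choose $j_0\le CQ$ such that the increments with $j>j_0$ contribute at
most $1/n$ in total. It remains to treat $\sV_a(\phi_a(\xi))$ with
$\xi=\xi_{j_0}$. This vector takes its values in a lattice $\sigma\mathbb Z^2$,
and $|\xi|_\infty<2^{i_0}\sigma$ for some integer $i_0\le CQ$. The sets
\[
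 A_i=\{2^{i-1}\sigma\le|\xi|_\infty<2^i\sigma\},\qquad1\le i\le i_0,
\]
partition $\{\xi\ne0\}$, and $\sum_i4^i\sigma^2\mathbb P(A_i)\le4\E|\xi|^2\le4$.

Fix $i$. The grid $\{z\in\sigma\mathbb Z^2:|z|_\infty<2^i\sigma\}$ has
$s=2^{i+1}-1$ points on each side. Let $\omega_\nu$,
$\nu\in\{0,\ldots,s-1\}^2$, be its cosine basis, orthonormal for the uniform
probability. We have $|\omega_\nu|\le2$, and $\omega_\nu$ is an eigenfunction of
the graph Laplacian with eigenvalue
\[
 4\sin^2\frac{\pi\nu_1}{2s}+4\sin^2\frac{\pi\nu_2}{2s}\ge\frac{4|\nu|^2}{s^2}.
\]
The function $\phi_a$ is $1$-Lipschitz and vanishes at zero. On the grid it is
bounded by $s\sigma$, and its normalized Dirichlet form is at most $2\sigma^2$.
Its coefficients $\gamma_\nu$ in this basis therefore satisfy
$\sum_\nu(1+|\nu|^2)\gamma_\nu^2\le2s^2\sigma^2$. Also
$\sum_\nu(1+|\nu|^2)^{-1}\le Ci$. By Cauchy--Schwarz and
Lemma~\ref{up:sampling},
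\[
 \E\sup_\phi|\sV_a(\phi_a(\xi)\1_{A_i})|
 \le Cs\sigma\Bigl(\sum_\nu
 \frac{\|\sV_a(\omega_\nu(\xi)\1_{A_i})\|_2^2}{1+|\nu|^2}\Bigr)^{1/2}
 \le\frac{CQ}n\,2^i\sigma\sqrt{i\,\mathbb P(A_i)}.
\]
By Cauchy--Schwarz again, the sum over $i$ is at most $CQi_0/n\le CQ^2/n$.
\end{proof}

\subsection{Contraction diagrams and passage to the limit}

\begin{proposition}[Mean error of a closed diagram]
\label{up:diagrams}
For every closed diagram $\fd$, we have
$\E|\cC_\fd(y^M)-\cC_\fd(x)|\le C_\fd/n$.
\end{proposition}

\begin{proof}
Split the index of each edge according to $\R^n=\R^k\oplus\R^m$, and call the
edge compressed if its index lies in $\R^m$. Fix a choice with $r$ compressed
edges. Each of their $2r$ ends carries an entry of $m^{-1/2}M$, and these
entries are Wick ordered at each vertex. The product formula for Wick products
\cite[Chapter~III]{Janson} expands the result over the partial matchings of the
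$2r$ ends that have no pair within a vertex. A matched pair identifies the two
row indices and the two column indices.

The compressed edges and the matched pairs form $\lambda$ cycles and $\mu$
paths. The corresponding term is $m^{-r}[b,t]$, with tensors of order $2\mu$.
Here $t$ is $m^\lambda$ times a tensor product of $\mu$ identity matrices. The
tensor $b$ is a diagram in restrictions of the kernels $x_a$, so $\|b\|\le1$ by
\eqref{pre:diagram}. By \eqref{up:bracket}, the term has $L^2$ norm at most
\[
 C_\fd\,\|b\|\,m^{-(r-\lambda-\mu/2)}.
\]
A cycle with $l$ compressed edges adds $l-1$ to $r-\lambda-\mu/2$, and a path
with $l$ compressed edges adds $l-1/2$. This exponent is therefore at least one,
except in two cases.

In the first case, the two ends of every compressed edge are matched to each
other. Summing these terms over the choice of compressed edges gives
$\cC_\fd(x)$. In the second case, the same holds for all compressed edges but
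one, whose ends are unmatched. The exponent is then $1/2$, and $b$ is an
$N\times N$ matrix. For a matrix $A$, the number $\langle b,A\rangle$ is a closed
diagram in which one kernel $x_a$ is replaced by $(A\otimes\Id)x_a$, with
orthogonal projections inserted on the edges. By \eqref{pre:diagram} and
\eqref{up:influence}, $\|b\|\le k^{-1/2}$. These terms are thus $O(1/n)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $n<16Q^2$, take $y=0$; then $\zeta_2(F,0)\le1/2$ and $|\cC_\fd(F)|\le1$.
Suppose $n\ge16Q^2$, and assume first that $F$ has kernels over a
finite-dimensional space. Enumerate the closed labeled diagrams as
$\fd_1,\fd_2,\ldots$. By Propositions~\ref{up:law} and~\ref{up:diagrams}, the
variable
\[
 \frac n{K_{d,Q}}\zeta_2(F,F^M)
 +\sum_{i\ge1}\frac{n}{2^iC_{\fd_i}}|\cC_{\fd_i}(y^M)-\cC_{\fd_i}(x)|
\]
has mean at most two. Any $M$ at which it is at most two gives the required
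kernels, after a change of constants.

For general $F$, apply this to the kernels $x^{(i)}$ of
Proposition~\ref{pre:qualitative}. Their integrals converge to $F$ in $W_2$,
hence in $\zeta_2$ by \eqref{pre:BB}. The test function $|z|^2/2$ shows that
the resulting kernels $y^{(i)}$ over $\R^n$ are bounded. A subsequence
converges, and all the estimates pass to its limit.
\end{proof}

\section{Distance to the Gaussian law}
\label{low:section}

In this section $X$ is a standard Gaussian vector in $\R^n$.

\subsection{An obstruction from the dimension}

A sum of squares of elements of one chaos cannot be close to one in $L^1$
unless the dimension is large. The term $B$ below is needed only in
Section~\ref{app:section}.

\begin{lemma}[Sums of squares in a fixed chaos]
\label{low:phase}
Let $p\ge1$, let $A_1,\ldots,A_r\in\cW_p(n)$, and let $B\in\cW_{2p}(n)$, with
$B=0$ if $p$ is odd. Then
\[
 \E\Bigl|\sum_lA_l^2-B-1\Bigr|\ge\frac12\min\Bigl\{1,\frac p{\sqrt n}\Bigr\}.
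\]
\end{lemma}

\begin{proof}
Put $\vartheta=\min\{1/p,n^{-1/2}\}$, $t=\frac12\tan\vartheta$, and
$z=(1-2\ii t)^{-1}=e^{\ii\vartheta}\cos\vartheta$. Since $z-1=2\ii tz$,
Gaussian integration gives, for $u,v\in\R^n$,
\[
 \E\bigl[e^{\langle u,X\rangle-|u|^2/2}e^{\langle v,X\rangle-|v|^2/2}
 e^{\ii t|X|^2}\bigr]
 =z^{n/2}\exp\bigl\{z(\langle u,v\rangle+\ii t|u|^2+\ii t|v|^2)\bigr\}.
\]
The part of total degree $2p$ in $(u,v)$ on the right is
\[
 \frac{z^{n/2+p}}{p!}\bigl(\langle u,v\rangle+\ii t|u|^2+\ii t|v|^2\bigr)^p.
\]
Its terms of bidegree $(p,p)$ contain an even power of $\ii t$. So does the term
of bidegree $(2p,0)$ when $p$ is even. The variables
$\langle u^{\otimes j},\wick{X^{\otimes j}}\rangle$ span $\cW_j(n)$ over $\R$.
Consequently
\[
 \E\Bigl[\Bigl(\sum_lA_l^2-B\Bigr)e^{\ii t|X|^2}\Bigr]\in z^{n/2+p}\,\R,
 \qquad\text{whereas}\qquad\E e^{\ii t|X|^2}=z^{n/2}.
\]
The expectation in the statement is at least the distance from $z^{n/2}$ to this
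line, which is $(\cos\vartheta)^{n/2}\sin(p\vartheta)$. Finally,
$(\cos\vartheta)^n\ge(1-\frac1{2n})^n\ge\frac12$,
$\sin(p\vartheta)\ge p\vartheta\sin1$, and $2^{-1/2}\sin1>\frac12$.
\end{proof}

\subsection{A converse Malliavin--Stein bound}

The following estimate is uniform in the order and in the dimension. The idea of
the deformation in its first step is Galatan's \cite{Galatan}, and we claim no
novelty for \eqref{low:identity}.

\begin{proposition}[Concentration of the gradient]
\label{low:converse}
Let $q\ge2$, $F\in\cW_q(n)$ and $\Gamma=|\nabla F|^2/q$. If
$\zeta_2(F,G)\le\delta$ with $0<\delta\le1$, then $\E|\Gamma-1|\le C\sqrt\delta$.
\end{proposition}

\begin{proof}
\emph{The deformation.} Let $x$ be the kernel of $F$. For $\tau\in\mathbb C$
with $|\tau|\le1$, define holomorphic polynomials on $\mathbb C^n$ by
\[
 f_0(z)=\langle x,z^{\otimes q}\rangle/\sqrt{q!},\qquad
 f_\tau=\exp\Bigl(-\frac\tau2\sum_l\partial_l^2\Bigr)f_0.
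\]
Then $F=f_1(X)$ and $f_{\lambda^2\tau}(\lambda z)=\lambda^qf_\tau(z)$. Let
$Z_{\tau,1},\ldots,Z_{\tau,n},G_\tau$ be independent centered complex Gaussian
variables with
\[
 \E|Z_{\tau,l}|^2=\E|G_\tau|^2=1,\qquad
 \E Z_{\tau,l}^2=\tau,\qquad\E G_\tau^2=-\tau^q.
\]
Put
\[
 Y_\tau=f_\tau(Z_\tau)+G_\tau,\qquad
 \Theta_\tau=\sum_l(\partial_lf_\tau(Z_\tau))^2-q\tau^{q-1}.
\]
At $\tau=1$ we may write $Y_1=F+\ii G$ and $\Theta_1=q(\Gamma-1)$, with $G$
standard Gaussian and independent of $X$.

Let $U$ be a smooth real function on $[0,\infty)$ whose derivatives have
polynomial growth. Put $u(y)=U(|y|^2)$ and $\Phi_U(\tau)=\E u(Y_\tau)$. For
$|\lambda|=1$, the variable $Y_{\lambda^2\tau}$ has the law of
$\lambda^qY_\tau$. Thus $\Phi_U$ depends only on $|\tau|$.

We use Wirtinger derivatives. For $|\tau|<1$, the rule for differentiating a
Gaussian expectation in its covariance reads
\[
 \partial_\tau\E h(\tau,Z_\tau,G_\tau)
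 =\E\Bigl[\Bigl(\partial_\tau+\frac12\sum_l\partial_{z_l}^2
 -\frac q2\tau^{q-1}\partial_g^2\Bigr)h(\tau,Z_\tau,G_\tau)\Bigr]
\]
for smooth $h(\tau,z,g)$ with derivatives of polynomial growth. For
$h=u(f_\tau(z)+g)$, the terms containing the first derivative of $u$ cancel,
because $\partial_\tau f_\tau=-\frac12\sum_l\partial_l^2f_\tau$. Hence
$\partial_\tau\Phi_U=\frac12\E[\partial^2u(Y_\tau)\Theta_\tau]$. Now apply the
conjugate rule. Its derivatives annihilate $\Theta_\tau$, which is holomorphic in
$(\tau,Z_\tau)$. The same cancellation gives
\[
 \partial_{\bar\tau}\partial_\tau\Phi_U
 =\tfrac14\E[\bar\partial^2\partial^2u(Y_\tau)\,|\Theta_\tau|^2].
\]
We have $\partial^2u(y)=\bar y^2U''(|y|^2)$ and
$\bar\partial^2\partial^2u(y)=w_U(|y|^2)$, where $w_U(s)=(s^2U''(s))''$. All
these expectations are continuous on the closed disc. Restricting the radial
function $\Phi_U$ to $r\in[0,1]$ and integrating its Laplacian, we obtain
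\begin{equation}
 \begin{aligned}
 r\Phi_U'(r)&=\int_0^rt\,\E[w_U(|Y_t|^2)|\Theta_t|^2]\,dt,\\
 \Phi_U'(1)&=q\,\E[(F^2-G^2)U''(F^2+G^2)(\Gamma-1)].
 \end{aligned}
 \label{low:identity}
\end{equation}

\emph{An integral bound.} Choose $U$ with
\[
 U''(s)=\int_0^1\frac{t\,dt}{1+ts}=\frac{s-\log(1+s)}{s^2},
 \qquad\text{so that}\quad w_U(s)=\frac1{(1+s)^2}.
\]
Then $\Phi_U'(1)=q\,\E[b(F)(\Gamma-1)]$, where
\[
 b(y)=\E\int_0^1\kappa(\sqrt t\,y,\sqrt t\,G)\,dt,\qquad
 \kappa(y,g)=\frac{y^2-g^2}{1+y^2+g^2}.
\]
The functions $\kappa$, $y\partial_y\kappa$ and $\partial_y^2\kappa$ are bounded
on $\R^2$. Hence $b$, $yb'$ and $b''$ are bounded, and
$\phi(y)=y\int_0^yb-b(y)$ satisfies $|\phi''|=|2b+yb'-b''|\le C$. Gaussian
integration by parts gives $\E\phi(F)=\E[b(F)(\Gamma-1)]$ and $\E\phi(G)=0$.
Therefore $\Phi_U'(1)\le Cq\delta$, that is,
\begin{equation}
 \int_0^1t\,\E\frac{|\Theta_t|^2}{(1+|Y_t|^2)^2}\,dt\le Cq\delta.
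 \label{low:integral}
\end{equation}
Since $1-1/q\ge1/2$, we can fix $r\in[1-1/q,1]$ such that
\begin{equation}
 \E\frac{|\Theta_r|^2}{(1+|Y_r|^2)^2}\le Cq^2\delta.
 \label{low:radius}
\end{equation}

\emph{A truncated fourth moment.} Put $L=\delta^{-1/2}\ge1$ and
$V(s)=s^2/(1+s/L)$. Then $0\le V'\le L$ and $V''(s)=2(1+s/L)^{-3}$, so
\[
 |w_V(s)|\le C(1+s/L)^{-3}\le CL^2(1+s)^{-2}.
\]
By \eqref{low:identity} and \eqref{low:integral},
$|t\Phi_V'(t)|\le CL^2q\delta=Cq$ on $[0,1]$. Thus
$|\Phi_V(r)-\Phi_V(1)|\le C$. The function $y\mapsto\E V(y^2+G^2)$ has second
derivative bounded by $CL$, and its standard Gaussian mean is at most $8$. Hence
$\Phi_V(1)\le8+CL\delta\le C$. As $V(s)\ge\frac12\min\{s^2,Ls\}$, it follows
that
\begin{equation}
 \E\min\{|Y_r|^4,L|Y_r|^2\}\le C.
 \label{low:truncated}
\end{equation}

\emph{Return to real inputs.} Realize $Z_r=\sqrt r\,X+\sqrt{1-r}\,Z_0$, with
$X$, $Z_0$ and $G_r$ independent, and put
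\begin{gather*}
 D=\E\Bigl[\frac{|\Theta_r|^2}{(1+|Y_r|^2)^2}\Bigm|X\Bigr],\\
 T_1=\E[|Y_r|^2\1_{\{|Y_r|^2\le L\}}\mid X],\qquad
 T_2=\E[|Y_r|^2\1_{\{|Y_r|^2>L\}}\mid X].
\end{gather*}
By \eqref{low:radius} and \eqref{low:truncated}, $\E D\le Cq^2\delta$,
$\E T_1^2\le C$ and $\E T_2\le C\sqrt\delta$.

For fixed $X$, the variable $\Theta_r$ is a holomorphic polynomial in $Z_0$. Its
value at $Z_0=0$ is $qr^{q-1}(\Gamma-1)$, and $r^{q-1}\ge1/e$. The law of $Z_0$
is invariant under multiplication by complex numbers of modulus one. The
submean inequality for $|\Theta_r|^{2/3}$, followed by H\"older's inequality,
gives
\[
 \frac qe|\Gamma-1|\le\E[|\Theta_r|^{2/3}\mid X]^{3/2}
 \le\sqrt D\,(1+T_1+T_2).
\]
We use this bound where $T_2\le1$, and $(1-\Gamma)_+\le1$ elsewhere. Then
\[
 \E(1-\Gamma)_+\le\frac eq(\E D)^{1/2}\|2+T_1\|_2+\mathbb P(T_2>1)
 \le C\sqrt\delta.
\]
Finally, $\E|\Gamma-1|=2\E(1-\Gamma)_++\E\Gamma-1$, and
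$\E\Gamma-1=\E F^2-1\le2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\zeta_2(F,G)<1$. The variable $\Gamma$ is a sum of squares of
elements of $\cW_{q-1}(n)$. For $\zeta_2(F,G)<\delta\le1$,
Lemma~\ref{low:phase} and Proposition~\ref{low:converse} give
\[
 \frac12\min\Bigl\{1,\frac{q-1}{\sqrt n}\Bigr\}\le C\sqrt\delta.
\]
Let $\delta$ decrease to $\zeta_2(F,G)$ and use $q-1\ge q/2$.
\end{proof}

\section{Wasserstein distance and weighted coordinates}
\label{app:section}

\subsection{Quadratic Wasserstein distance}

\begin{corollary}[Optimal Wasserstein rate for pairs]
\label{app:wasserstein}
Under the assumptions of Theorem~\ref{thm:upper} with $d\le2$,
\[
 \inf\{W_2(F,F'):F'_a\in\cW_{q_a}(n)\}\le C\min\{1,Q/\sqrt n\}.
\]
For every $Q\ge4$ there is a pair $F$ satisfying these assumptions for which the
infimum is at least $c\min\{1,Q/\sqrt n\}$ for all $n$.
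\end{corollary}

\begin{proof}
The upper bound follows from \eqref{thm:upper-law}, \eqref{pre:BB} and
$W_2(F,0)\le1$. For the lower bound, let $G$ have the even weight
$p=2\lfloor Q/4\rfloor\ge Q/4$. The pair $(G,G^2-1)$ has weighted degrees $p$
and $2p\le Q$. Suppose that $(A,B)\in\cW_p(n)\times\cW_{2p}(n)$ is at $W_2$
distance $w\le1$ from it. In an optimal coupling,
\[
 \E|A^2-B-1|\le\|A-G\|_2\|A+G\|_2+\|B-(G^2-1)\|_2\le4w.
\]
Lemma~\ref{low:phase} gives $w\ge\frac18\min\{1,p/\sqrt n\}$. Take
$F=(G,G^2-1)/\sqrt3$.
\end{proof}

\subsection{The number of coordinates in a weighted representation}

Define $\Delta_q^*(n)$ as in \eqref{intro:delta}, with the infimum taken over
all graded spaces $E$ of dimension at most $n$ and all $F'\in\cP_q(E)$. Clearly
$\Delta_q^*(n)\le\Delta_q(n)$. We write $\kappa_j$ for the cumulant of order $j$.

\begin{lemma}[A cumulant inequality in $n$ coordinates]
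\label{app:cumulants}
If $\dim E\le n$ and $F\in\cP_q(E)$, then
$27\kappa_3(F)^4\le2qn\,\kappa_4(F)^3$.
\end{lemma}

\begin{proof}
The coordinates of weight $q$ contribute an independent Gaussian summand, which
changes neither cumulant. We may thus assume that all weights are less than $q$.
The operator $L_E=\sum_is_i(\partial_i^2-G_i\partial_i)$ acts as $-r$ on
$\cP_r(E)$. Let $\Pi_r$ be the projection onto this space; then $\Pi_rF^2=0$ for
$r>2q$. Integration by parts gives
\[
 q\,\E F^4=3\E\Bigl[F^2\sum_is_i(\partial_iF)^2\Bigr]
 =\tfrac32\E[F^2(L_E+2q)F^2],
\]
and hence
\[
 \kappa_4=3\sum_{r=1}^{2q}\Bigl(1-\frac r{2q}\Bigr)\|\Pi_rF^2\|_2^2.
\]
Since $\kappa_3=\E[F\,\Pi_qF^2]$, the term $r=q$ gives
$\kappa_3^2\le\frac23\|F\|_2^2\kappa_4$. The variables
$H_2(G_i)/\sqrt2\in\cP_{2s_i}(E)$ are orthonormal, and
$\E[F^2H_2(G_i)]=\E\partial_i^2(F^2)=2\|\partial_iF\|_2^2$. The inequalities of
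Bessel, Cauchy--Schwarz and Poincar\'e give
\[
 \kappa_4\ge6\sum_i\Bigl(1-\frac{s_i}q\Bigr)\|\partial_iF\|_2^4
 \ge\frac6{qn}\|F\|_2^4.
\]
Combining the two bounds proves the lemma.
\end{proof}

\begin{theorem}[Optimal rate with arbitrary weights]
\label{app:weights}
For every even $q\ge2$ and every $n\ge1$,
\[
 \frac{c_q}n\le\Delta_q^*(n)\le\frac{Cq^2}n.
\]
\end{theorem}

\begin{proof}
Only the lower bound needs proof. For a multiple integral $F$ of order $q$ and a
smooth function $h$ with bounded derivatives, \cite[Sections~3.3 and~4]{BBNP}
gives
\[
 \E[Fh(F)]=\sum_{j=1}^3\frac{\kappa_{j+1}}{j!}\E h^{(j)}(F)
 +\E[\Gamma_4h^{(4)}(F)],\qquad\E|\Gamma_4|\le C_q\kappa_4^{5/4},
\]
with a random variable $\Gamma_4$ that does not depend on $h$. Taking
$h(y)=e^{\ii ty}$ gives a linear differential equation for the characteristic
function $\varphi$ of $F$. For $\E F^2\le2$ and $|t|\le2$, its integration yields
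\[
 \varphi(t)=\exp\Bigl(-\frac{\kappa_2t^2}2-\frac{\ii\kappa_3t^3}6
 +\frac{\kappa_4t^4}{24}\Bigr)\bigl(1+O_q(\kappa_4^{5/4})\bigr).
\]
By Proposition~\ref{pre:qualitative}, this also holds on $\cP_q(E)$. When
$\kappa_3$ and $\kappa_4$ are small, it follows that
\begin{equation}
 \log\frac{|\varphi(2)|}{|\varphi(1)|^4}=\frac{\kappa_4}2+O_q(\kappa_4^{5/4}),
 \qquad\arg\varphi(1)=-\frac{\kappa_3}6+O_q(\kappa_4^{5/4}).
 \label{app:recover}
\end{equation}

Put $K=4qn$ and $S_n=(2K)^{-1/2}\sum_{i=1}^K(G_i^2-1)$, with all $G_i$ of weight
$q/2$. This variable has weighted degree $q$, variance one, and cumulants
$\kappa_3=\sqrt{8/K}$ and $\kappa_4=12/K$. Suppose that $n\Delta_q^*(n)\to0$
along a subsequence. There are then $F'_n\in\cP_q(E^{(n)})$ with
$\dim E^{(n)}\le n$ and $\zeta_2(S_n,F'_n)=o(1/n)$. Both sequences converge to
the standard Gaussian law, with all moments by hypercontractivity. Their
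characteristic functions differ by $o(1/n)$ at $t=1$ and $t=2$. By
\eqref{app:recover},
\[
 \kappa_4(F'_n)\sim12/K,\qquad\kappa_3(F'_n)\sim\sqrt{8/K}.
\]
Thus $27\kappa_3(F'_n)^4/\kappa_4(F'_n)^3\sim K=4qn$, contrary to
Lemma~\ref{app:cumulants}. Hence $\liminf_nn\Delta_q^*(n)>0$. Since
$\Delta_q^*$ is nonincreasing, the lower bound holds for all $n$.
\end{proof}

The proof uses only quantities determined by the law. The next example shows
that the variance of the linear part of weight $q$, called the primitive
variance in \cite{Assaad}, is not such a quantity. This answers the last
question of \cite[Section~9]{Assaad} in the negative.

\begin{example}[One law with two primitive variances]
Let $q\ge3$. Take coordinates $X,Y$ of weight one, $U_1,U_2,U_3$ of weight $q-2$,
$V_1,V_2$ of weight $q-1$, and $G$ of weight $q$. The variables
\begin{align*}
 F&=(X^2-1)U_1+(Y^2-1)U_2+XYU_3+G,\\
 F'&=\tfrac{\sqrt3}2(X^2+Y^2-2)U_1+\tfrac12(X^2-Y^2)U_2+XV_1+YV_2
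\end{align*}
have weighted degree $q$, and their primitive variances are one and zero. (For
$q=4$, the polynomial $F-G$ appears in \cite[Section~9]{Assaad}.) Given $(X,Y)$,
both are centered Gaussian with variance $X^4+Y^4+X^2Y^2-2X^2-2Y^2+3$. They
therefore have the same law.
\end{example}

\section{Further questions}
\label{questions:section}

\paragraph{Dependence on the order for longer vectors.}
For $d\ge3$, the rate $1/n$ in Theorem~\ref{thm:upper} is optimal by
Theorem~\ref{thm:lower}, but our constant is exponential in $Q$. Only the
estimate of $\sV_a$ causes this loss. Can the constant be reduced to $C_dQ^2$?

\paragraph{Weighted coordinates at odd orders.}
The lower bound in Theorem~\ref{app:weights} uses the third cumulant, which
vanishes when $q$ is odd. We do not know the order of $\Delta_q^*(n)$ for odd
$q\ge3$.

\end{document}
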